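# The Heisenberg Symmetry and the Elliptic Function in the $Z_p\times Z_p$ Vertex Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all regular, non-degenerate solutions of the Yang–Baxter equation with $Z_p\times Z_p$ symmetry, for every odd prime $p$. They are Belavin's elliptic solution, a twisted trigonometric solution and a twisted rational solution. We assume no periodicity, classical limit or difference property. The elliptic curve, the theta functions and the action of the Heisenberg group on them all follow from the symmetry and the Yang–Baxter equation.

**Keywords:** elliptic theta function, Belavin model, Heisenberg algebra, Yang–Baxter equation, Lamé equation

**Contents**

I Introduction
II The $Z_p\times Z_p$ vertex model and its solutions
III The Boltzmann weight and the Lamé equation
IV The Heisenberg algebra and the elliptic theta function
V The difference property and the spin chain
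VI Summary and discussion

## 1 Introduction

The clock matrix $Z$ and the shift matrix $X$ generate the finite Heisenberg group, and many solvable lattice models are built from them. Among the spin models we have the Ising model and the chiral Potts model [2, 3]. Among the vertex models we have the eight-vertex model [2] and its $Z_N\times Z_N$ generalization, the Belavin model [4].

Shigemoto [1], who calls this algebra the cyclic representation of $SU(2)$, argued that it links the integrability of these models to their elliptic parametrization. For the Belavin model he starts from the theta function weights and exhibits the Heisenberg action on them. This leaves open whether the symmetry *forces* the elliptic function. The question is not empty, because the chiral Potts weights live on curves of higher genus.

For two states the answer is known from Baxter [2] and Krichever [5]. For general $N$, Belavin's weights were proved to solve the Yang–Baxter equation in [6, 7, 8]. They are known to be unique once their quasi-periodicity and poles are prescribed [4, 9, 10]. There are classification theorems for the classical Yang–Baxter equation [11] and for the scalar associative one [12], but these are different equations. The three-state classifications that we know, such as [13], assume a continuous symmetry. Sanatani, Shiraishi and Ishii [14] recently reduced the existence of an $R$-matrix to Reshetikhin's condition, which leaves that condition to be solved. We know of no classification of the $Z_N\times Z_N$ symmetric solutions for any $N>2$.

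In this paper we give that classification for every odd prime $N=p$, when the $R$-matrix is regular and its partial transpose is invertible. The three families in the answer are known. The new result is that there are no others.

## 2 The $Z_p\times Z_p$ vertex model and its solutions

Let $p$ be an odd prime, $\omega=e^{2\pi\mathrm i/p}$ and $ZX=\omega XZ$. Exponents of $\omega$ are read in the field $Z_p$. On the plane $G=Z_p\times Z_p$ we put $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$ and
$$T_\alpha=\omega^{-\alpha_1\alpha_2/2}Z^{\alpha_1}X^{\alpha_2},\qquad T_\alpha T_\beta=\omega^{\alpha\wedge\beta/2}\,T_{\alpha+\beta}.$$
The permutation is $P=\frac1p\sum_zT_z\otimes T_{-z}$. The general matrix commuting with $Z\otimes Z$ and $X\otimes X$ is
$$R(u)=\frac1p\sum_{z\in G}w_z(u)\,T_z\otimes T_{-z}. \tag{2.1}$$
We also use
$$\check R=PR=\sum_\alpha W_\alpha\,T_\alpha\otimes T_{-\alpha},\qquad w_z=\sum_\alpha\omega^{z\wedge\alpha}W_\alpha .$$
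The Yang–Baxter equation is
$$R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u). \tag{2.2}$$

We call $R$ *regular* if it is holomorphic near $0$ and $R(0)=P$, that is, $W_\alpha(0)=\delta_{\alpha0}$. We call it *non-degenerate* if the partial transpose $R^{t_2}(u)$ is invertible for generic $u$. The eigenvalues of $R^{t_2}$ are the $pW_\alpha$, so this means that no $W_\alpha$ vanishes identically. A *change of normalization* is the multiplication of $R$ by a scalar meromorphic function.

### 2.1 The three families

Let $\theta$ be the odd theta function of the lattice $\mathbb Z+\tau\mathbb Z$, and put
$$\phi(u,x)=\frac{\theta'(0)\,\theta(u+x)}{\theta(u)\,\theta(x)}.$$

**Theorem 1.** *Let $R$ be a regular non-degenerate solution of (2.2) of the form (2.1). After a change of normalization and a rescaling of $u$, there are affine coordinates $(a,b)$ on $G$, with $0\le a,b<p$, in which the weights take one of the following forms.*

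*Elliptic, with $p\eta\notin\mathbb Z+\tau\mathbb Z$:*
$$w_{a,b}=e^{2\pi\mathrm i au/p}\,\phi\Big(u,\ \eta+\frac{b+a\tau}{p}\Big). \tag{E}$$

*Trigonometric, with constants $H_i$ satisfying $H_iH_{-i}=H_0^2-1\ne0$ for $i\neq0$:*
$$w_{a,b}=\frac{e^{(1-2a/p)u}}{\sinh u}\quad(a\ne0),\qquad w_{0,b}=\coth u+\sum_{i\in Z_p}\omega^{bi}H_i. \tag{T}$$

*Rational, with constants $H_i$ satisfying $H_iH_{-i}=H_0^2\ne0$ for $i\neq0$:*
$$w_{a,b}=\frac1u\quad(a\ne0),\qquad w_{0,b}=\frac1u+\sum_{i\in Z_p}\omega^{bi}H_i. \tag{R}$$

*Conversely, in any affine coordinates, each of these multiplied by $u$ is a regular non-degenerate solution.*

Family (E) is the Belavin model, and the choice of coordinates includes the choice of a primitive root of unity [15]. Families (T) and (R) are the cyclically symmetric multiparameter models of Perk–Schultz type [16] and their rational limits.

### 2.2 The Yang–Baxter equation in components

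Eq. (2.2) is equivalent to
$$\check R_{23}(u)\check R_{12}(u+v)\check R_{23}(v)=\check R_{12}(v)\check R_{23}(u+v)\check R_{12}(u).$$
Define
$$A(\gamma,x)=\sum_\alpha\omega^{\alpha\wedge x}\,W_\alpha(u)W_{\gamma-\alpha}(v).$$
We compare the coefficients of $T_\gamma\otimes T_x\otimes T_{-\gamma-x}$ and cancel the common factor $\omega^{-\gamma\wedge x/2}$. Then (2.2) becomes
$$W_\gamma(u+v)\,A(\gamma+x,x)=W_{\gamma+x}(u+v)\,A(\gamma,x)\qquad(\gamma,x\in G). \tag{2.3}$$
We also have
$$\sum_\gamma\omega^{z\wedge\gamma}A(\gamma,x)=w_{z-x}(u)\,w_z(v). \tag{2.4}$$

## 3 The Boltzmann weight and the Lamé equation

In this section $R$ is a regular non-degenerate solution. A *direction* is one of the $p+1$ subgroups $L\subset G$ of order $p$. We will show that, with at most one exception, each direction forces the weights to be eigenfunctions of one Lamé operator, up to exponential factors.

### 3.1 The rows of the weight

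Put $\Phi_\gamma(\alpha)=W_\alpha(u)W_{\gamma-\alpha}(v)/W_\gamma(u+v)$ and
$$B^L_\gamma(\alpha)=\sum_{\beta\in L}\big[\Phi_\gamma(\alpha+\beta)-\Phi_\gamma(\beta)\big]=\frac1p\sum_{0\ne x\in L}(\omega^{-\alpha\wedge x}-1)\frac{A(\gamma,x)}{W_\gamma(u+v)}.$$
Every nonzero $x\in L$ generates $L$. So (2.3) for $x\in L$ says exactly that $B^L_\gamma(\alpha)$ depends on $\gamma$ only modulo $L$. Summing the definition over all directions gives
$$\Phi_\gamma(\alpha)-\Phi_\gamma(0)=\frac1p\sum_LB^L_\gamma(\alpha). \tag{3.1}$$

Fix $L$, and choose $\xi\in L$ and $\xi'$ with $\xi\wedge\xi'=1$. The *row* $\psi^\ell$ is the Fourier transform of the weights on the line $\ell\xi'+L$:
$$\psi^\ell_i=\sum_m\omega^{-\ell m}W_{i\xi'+m\xi},\qquad w_{\ell\xi'+n\xi}=\sum_i\omega^{ni}\psi^\ell_i,\qquad \psi_i^\ell(0)=\delta_{i0}.$$
With $\gamma=s\xi'+m\xi$ we have
$$\psi^\ell_i(u)\psi^\ell_{s-i}(v)=\sum_m\omega^{-\ell m}\,W_\gamma(u+v)\sum_{\alpha\in i\xi'+L}\Phi_\gamma(\alpha). \tag{3.2}$$
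Therefore (2.3) for $x\in L$ is equivalent to the statement that all rows satisfy
$$\psi_i(u)\psi_{s-i}(v)-\psi_0(u)\psi_s(v)=B_{is}(u,v)\,\psi_s(u+v) \tag{3.3}$$
*with the same coefficients*, namely $B_{is}=B^L_{s\xi'}(i\xi')$. This is a relative of the addition-type functional equations studied in [17].

If $\psi_s\equiv0$, then (3.3) gives $\psi_i(u)\psi_{s-i}(v)=0$ for all $i$. So the indices with $\psi_i\not\equiv0$ form a subgroup of $Z_p$. Each row is therefore either *full*, with no $\psi_i\equiv0$, or *diagonal*, with $\psi_i\equiv0$ for all $i\neq0$. By non-degeneracy at least one row is full. In particular $w_z$ cannot be invariant under translation by $L$.

The *reduced row* is $f_i=e^{-\psi_0'(0)u}\psi_i$. It also satisfies (3.3). Put $h_i=f_i'(0)$, so that $h_0=0$. For $i\ne0$ we have $B_{is}(0,v)=-1$. Differentiating (3.3) at $u=0$, as in Sutherland's equation, we obtain
$$f_s'+h_{s-t}f_t=c_{st}f_s\qquad(s\ne t), \tag{3.4}$$
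where the functions $c_{st}$ are common to all rows. Next we subtract (3.3) for two nonzero values of $i$ at $s=0$, divide by $f_0(u+v)$, and take the coefficient of $uv$. This gives
$$h_ih_{-i}=\varepsilon-e_i\qquad(i\ne0), \tag{3.5}$$
where $\varepsilon$ depends only on the row and $e_i=e_{-i}$ is common to all rows.

### 3.2 The flat direction

We call $L$ *flat* if any two reduced rows differ by a factor $\omega^{ni}$, for some $n$. This means that the weights on any two lines parallel to $L$ differ by a shift along the line and a common exponential factor.

**Lemma 2.** *The ratios $w_z/w_0$ are not all exponentials, and at most one direction is flat.*

*Proof.* Put $\Sigma_\gamma=\sum_\alpha\Phi_\gamma(\alpha)$. Since $B^L$ is invariant under $\gamma\to\gamma+\xi$, the sum $\Sigma_\gamma$ is invariant exactly when all the inner sums in (3.2) are. This in turn means
$$\psi_i(u)\psi_j(v)=\kappa_{ij}(u,v)\,\psi_{i+j}(u+v),$$
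with $\kappa_{ij}$ common to all rows.

This relation holds if $L$ is flat. Conversely, suppose that it holds. One full row gives $\kappa_{ij}\ne0$, so all rows are full. The ratio of two rows is then multiplicative in $(i,u)$, so $L$ is flat.

By (2.4) with $x=0$, the sum $\Sigma_\gamma$ is independent of $\gamma$ exactly when all $w_z/w_0$ are exponentials. Thus two flat directions make these ratios exponentials, and exponential ratios make every direction flat. It remains to exclude $w_z=e^{r_zu}$ with every direction flat.

In that case the values of $r$ on parallel lines agree up to a shift and an additive constant. By non-degeneracy, $r$ is then non-constant on every line. Order the values of $r$ by a real linear functional that separates them, and let $M\subset G$ be the set of maxima. The lines parallel to $L$ that meet $M$ all meet it in the same number $m_L<p$ of points.

Take a line through a maximum and a minimum. All lines parallel to it have the same oscillation, so they all meet $M$. Hence $p$ divides $|M|$. For any $L$, the number $|M|/m_L$ of lines meeting $M$ is then a multiple of $p$. So every line meets $M$ in exactly $|M|/p$ points. Counting along the $p+1$ lines through a point outside $M$ gives $|M|=(p+1)|M|/p$, which is absurd. ∎

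### 3.3 A direction with a diagonal row

Write $C(u)=\mu\coth\mu u$, which means $1/u$ when $\mu=0$. We show that if some row is diagonal, then in a suitable normalization
$$\psi^\ell_i(u)=e^{k_\ell u}\big(\delta_{i0}\,C(u)+H^\ell_i\big) \tag{3.6}$$
with constants $\mu$, $k_\ell$, $H_i^\ell$.

Normalize $R$ so that one diagonal row has $\psi_0=1$. Then $B_{i0}=-1$ for $i\ne0$, and every row satisfies
$$\psi_0(u)\psi_0(v)-\psi_i(u)\psi_{-i}(v)=\psi_0(u+v)\qquad(i\neq0).$$
For a diagonal row, $\psi_0$ is therefore an exponential.

For a full row, $\psi_i(u)\psi_{-i}(v)$ is independent of $i\ne0$. So these $\psi_i$ are multiples of one function $b$, which we scale so that $\psi_i(u)\psi_{-i}(v)=b(u)b(v)$. Differentiation at $v=0$ gives
$$\psi_0'=\psi_0'(0)\psi_0-b'(0)b,\qquad \psi_0''=\psi_0''(0)\psi_0-b''(0)b .$$
Here $b'(0)\ne0$, since otherwise $\psi_0$ is an exponential and $b=0$. Thus $\psi_0$ and $b$ solve one second order equation with constant coefficients, and
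$$\psi_i=e^{ku}\Big(\delta_{i0}\cosh\mu u+H_i\frac{\sinh\mu u}{\mu}\Big).$$
Eq. (3.4) now gives $c_{s0}=2\mu\coth\mu u$, so $\mu^2$ is common to all full rows. The diagonal rows have the same form with $H_0=\mu$. Dividing by $\mu^{-1}\sinh\mu u$ gives (3.6).

### 3.4 The Darboux transformations between the components

Now let $L$ be non-flat with all rows full. Choose reduced rows $f,g$ that do not differ by a factor $\omega^{ni}$, and mark the constants of $g$ by a tilde. By (3.4), for each $t\ne s$,
$$E_s:=\frac{f_s'}{f_s}-\frac{g_s'}{g_s}=\tilde h_{s-t}\frac{g_t}{g_s}-h_{s-t}\frac{f_t}{f_s}. \tag{3.7}$$

We claim that no $E_s$ vanishes identically. Suppose that one does. If some $h_i$ or $\tilde h_i$ is nonzero, then (3.7) gives $E_{s-i}\equiv0$, and by iteration all $E_t$ vanish. If all $h_i,\tilde h_i$ are zero, (3.7) gives the same conclusion directly. So the ratios $\rho_s=f_s/g_s$ are constants, with $\rho_0=1$. Comparing (3.3) for $f$ and $g$ gives $\rho_i\rho_{s-i}=\rho_s$, contrary to our choice.

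Differentiating (3.4) and using (3.5), we have
$$\frac{f_s''}{f_s}=c_{st}'+c_{st}^2+\varepsilon-e_{s-t}-(c_{st}+c_{ts})\,h_{s-t}\frac{f_t}{f_s}. \tag{3.8}$$
Subtracting the same equation for $g$ gives
$$\frac{f_s''}{f_s}-\frac{g_s''}{g_s}=\varepsilon-\tilde\varepsilon+(c_{st}+c_{ts})E_s .$$
Hence $c_{st}+c_{ts}$ is independent of $t$, and by symmetry also of $s$.

Take a row and an index with $h_t\ne0$, which exist by (3.7). Expanding (3.4) at the origin gives $c_{0t}=O(u)$ and $c_{t0}=2/u+O(u)$. Multiplying all rows by $\rho(u)$, with the $h_i$ kept fixed, adds $\rho'/\rho$ to every $c_{st}$. So there is a normalization $\rho=u^{-1}(1+O(u^2))$ in which $c_{st}=-c_{ts}$. We use it from now on.

Eq. (3.8) then says that every reduced row satisfies
$$f_s''=(2U_s+\varepsilon)f_s,\qquad 2U_s=c_{st}'+c_{st}^2-e_{s-t}.$$
The potential $U_s$ is independent of $t$ and of the row, and $U_0=u^{-2}+O(1)$. Exchanging $s$ and $t$, we find
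$$c_{st}'=U_s-U_t,\qquad c_{st}^2=U_s+U_t+e_{s-t}. \tag{3.9}$$

Thus $\partial-c_{st}$ is a Darboux transformation from $\partial^2-2U_s$ to $\partial^2-2U_t$. Since $p\ge3$, we can choose three distinct indices $s,t,r$. They give a closed dressing chain of period three, in the sense of Veselov and Shabat [18]. The operator
$$(\partial-c_{rs})(\partial-c_{tr})(\partial-c_{st})$$
commutes with $\partial^2-2U_s$. By (3.4), $f_s$ is a joint eigenfunction of the two operators.

We use the following classical facts [18, 19, 20]. If $\partial^2-2U$ commutes with a monic operator of order three, then $U$ is constant or $U=\wp(u-u_0)+\text{const}$. Here $\wp$ is the Weierstrass function of a discrete subgroup of $\mathbb C$ of rank $2$, $1$ or $0$. When $U$ is not constant, each joint eigenfunction is a multiple of a *Hermite function* of $u-u_0$. The Hermite functions are
$$\frac{\sigma(u+x)}{\sigma(u)\sigma(x)}e^{-\zeta(x)u}\quad(\text{rank }2),\qquad e^{ku}\big(\mu\coth\mu u-k\big)\quad(\text{rank}\le1). \tag{3.10}$$
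(On solutions of the second order equation, the third order operator acts as a nonzero first order operator. So each joint eigenspace is a line, and (3.10) supplies one function for every point of the spectral cubic.)

A Hermite function is $1/u+O(u)$ at the origin. Its poles are simple and are exactly the points of the subgroup. Hence every $f_s$ is meromorphic on $\mathbb C$, with simple poles exactly at the poles of $U_s$. Two different $U_s,U_t$ have no common pole, because at such a point (3.9) would make $c_{st}'$ regular and $c_{st}^2$ singular.

### 3.5 The quasi-periodicity

Let $u_0$ be a pole of $U_i$, and take $j\ne i$. By (3.3), the function
$$\frac{f_i(u)f_{s-i}(v)-f_j(u)f_{s-j}(v)}{f_s(u+v)}$$
is common to all rows. Its residue at $u=u_0$ gives
$$f_s(v+u_0)=y\,\lambda_s(v)\,f_{s-i}(v),$$
where $y\ne0$ is a constant depending on the row and $\lambda_s$ is common to all rows.

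We substitute this in $f_s''/f_s-g_s''/g_s=\varepsilon-\tilde\varepsilon$ and obtain $\lambda_s'E_{s-i}=0$. So $\lambda_s$ is constant. Substituting in (3.7) gives $E_{s-i}=(\lambda_t/\lambda_s)E_{s-i}$, so $\lambda_s$ is independent of $s$. Absorbing it in $y$, we have
$$f_s(v+u_0)=y\,f_{s-i}(v)\qquad\text{for all }s. \tag{3.11}$$

Let $\Lambda$ be the set of poles of all the $U_s$. By (3.11) it is a discrete subgroup of $\mathbb C$, and $u_0\mapsto i=i(u_0)$ is a homomorphism to $Z_p$. Its kernel $\Lambda_0$ is the set of poles of $U_0$.

**Proposition 3.** *For a non-flat direction $L$ there are a normalization of $R$ and a discrete subgroup $\Lambda\subset\mathbb C$ with the following properties.*

1. *Each $w_z$ is $e^{r_zu}$ times a Hermite function of $\Lambda$. In particular $w_z(u+u_0)=m_z(u_0)w_z(u)$ for $u_0\in\Lambda$.*
2. *For $\xi\in L$, the ratio $m_{z+\xi}/m_z$ is independent of $z$.*
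3. *If $\Lambda=\pi\mathrm i\mathbb Z$, then $w_z\sinh u$ is a combination of one or two exponentials $e^{\nu u}$. The exponents occurring on a line parallel to $L$ lie in a segment $k+[-1,1]$.*
4. *If $\Lambda=0$, then $w_z=e^{ku}(1/u+t_z)$, with $k$ constant on each line parallel to $L$.*

*Proof.* Everything is clear when the rows have the form (3.6). So we may assume that all rows are full.

Suppose first that $\Lambda=\Lambda_0$. Then $U_s$ is constant for $s\ne0$, and (3.9) is a Riccati equation whose solution is $c_{0s}=-\mu\coth\mu u$. Hence $f_0=e^{ku}(\mu\coth\mu u-k)$, and (3.4) gives
$$h_{-s}f_s=(k^2-\mu^2)e^{ku}.$$
If $k^2=\mu^2$, all $h_s$ vanish. Then $c_{s0}=f_s'/f_s=c_{st}$ for $t\ne0,s$. This is impossible, since $c_{s0}$ has a pole and $c_{st}$ is constant by (3.9). So $f_s$ is a multiple of $e^{ku}$ for $s\neq0$, and the rows again have the form (3.6).

Suppose next that $\Lambda\ne\Lambda_0$, so that the rank is $1$ or $2$. Each $w_z$ has simple poles exactly on $\Lambda$. By (3.11) it is quasi-periodic, with $m_{z+\xi}(u_0)/m_z(u_0)=\omega^{i(u_0)}$. This proves 2.

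In rank two, a quasi-periodic function with one simple pole per period has one zero per period. It is therefore an exponential times a Hermite function.

In rank one, rescale $u$ so that $\Lambda=\pi\mathrm i\mathbb Z$. The components of a reduced row are multiples of translates of $f_0$. So by (3.10) there is, for each line, a number $k$ such that $e^{-ku}w_z\sinh u$ is entire, $2p\pi\mathrm i$-periodic and $O(e^{|\mathrm{Re}\,u|})$. It is then a finite sum of exponentials $e^{\nu u}$ with $-1\le\nu\le1$. Quasi-periodicity makes these $\nu$ congruent modulo $2$. Hence $w_z$ has the form $e^{cu}(\coth u+t)$, which proves 1 and 3. ∎

## 4 The Heisenberg algebra and the elliptic theta function

We now compare different directions and complete the proof of Theorem 1.

All non-flat directions give the same $\Lambda$, and the same normalization up to an exponential. Indeed, the Hermite functions obtained from two directions are $\varphi_z$ and $\rho\varphi_z$, with a common factor $\rho=1+O(u^2)$. In each family, $\varphi_z''/\varphi_z-\varphi_y''/\varphi_y$ is constant. So
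$$\frac{\rho'}{\rho}\Big(\frac{\varphi_z'}{\varphi_z}-\frac{\varphi_y'}{\varphi_y}\Big)$$
is constant, and it vanishes at $u=0$. By Lemma 2 the $\varphi_z$ are not all equal. Hence $\rho=1$.

There are at least two non-flat directions, so part 2 of Proposition 3 gives
$$m_z=m_0\,\chi_z,\qquad \chi_{z+y}=\chi_z\chi_y . \tag{4.1}$$
Equivalently, for every $u_0\in\Lambda$ there is $y\in G$ with
$$R(u+u_0)=m_0(u_0)\,(T_y\otimes1)\,R(u)\,(T_y\otimes1)^{-1}.$$
In [1] this Heisenberg action is computed from the theta functions. Here it has been derived from the Yang–Baxter equation.

### 4.1 The lattice of rank two

Rescale $u$ so that $\Lambda=\mathbb Z+\tau\mathbb Z$. No $m_z$ is the multiplier of an exponential, because an elliptic function cannot have a single simple pole. A nonzero entire quasi-periodic function is an exponential. So $w_z$ is determined by $m_z$ and its residue $1$ at the origin.

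If $\chi_\xi=1$ for some $\xi\ne0$, then $w_{z+\xi}=w_z$, contrary to non-degeneracy. Hence $\chi_z(1)=\omega^a$ and $\chi_z(\tau)=\omega^{-b}$ define linear coordinates on $G$.

Multiplying $R$ by an exponential, we can take $m_0(1)=1$ and $m_0(\tau)=e^{-2\pi\mathrm i\eta}$. We have $p\eta\notin\Lambda$, since otherwise some $m_z$ would be the multiplier of an exponential. The function (E) has the multiplier $m_z$ and residue $1$, so it equals $w_z$.

### 4.2 The lattices of rank one and zero

If $\Lambda=0$, the number $k$ in Proposition 3 is constant along two directions, hence on $G$. So we can take $w_z=1/u+t_z$. This case is treated in Section 4.3.

Let $\Lambda=\pi\mathrm i\mathbb Z$. By Lemma 2, some $w_{z_0}\sinh u$ contains two exponentials. We normalize their exponents to be $\pm1$. Part 3 of Proposition 3 then puts all exponents in $[-1,1]$ on every line through $z_0$ with non-flat direction.

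If there is a flat direction, each line parallel to it contains a point with two exponents. Choose such a point $z_1$ off the flat line through $z_0$. Its exponents lie in $[-1,1]$ and differ by $2$, so they are $\pm1$. Repeating the argument with $z_1$ covers the flat line through $z_0$. Thus all exponents lie in $[-1,1]$.

By (4.1), $m_z(\pi\mathrm i)=\omega^{-a(z)}$ for an affine function $a$ with $a(z_0)=0$. The exponents at $z$ are congruent to $1-2a/p$ modulo $2$. Hence
$$w_z=\frac{e^{(1-2a/p)u}}{\sinh u}\quad(a\ne0),\qquad w_z=\coth u+t_z\quad(a=0).$$
The case $a\equiv0$ is treated in Section 4.3.

Otherwise, take the direction along which $a$ is constant. The rows with $a\ne0$ are diagonal, and they give $B_{i0}=-\coth u-\coth v$ for $i\neq0$. For any row of the form $\psi_i=\delta_{i0}C+H_i$, the addition formula $C(u)C(v)+\mu^2=C(u+v)\big(C(u)+C(v)\big)$ gives, for $i\neq0$,
$$\psi_i(u)\psi_{-i}(v)-\psi_0(u)\psi_0(v)=-\big(C(u)+C(v)\big)\psi_0(u+v)+H_iH_{-i}-H_0^2+\mu^2. \tag{4.2}$$
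So the row $a=0$ satisfies $H_iH_{-i}=H_0^2-1$. This number is nonzero because the row must be full. We have obtained (T).

### 4.3 The remaining case

It remains to treat $w_z=C(u)+t_z$ with $\mu=0$ or $\mu=1$. We will show that $\mu=0$ gives (R) and that $\mu=1$ is impossible.

Here $W_\alpha=\delta_{\alpha0}C+J_\alpha$, with constants $J_\alpha\ne0$ for $\alpha\ne0$. In every direction the rows are $\psi^\ell_i=\delta_{i0}C+H^\ell_i$. The numbers $H_0^\ell$ are not all equal, because $J_\xi\ne0$.

By (3.3) and (4.2), the constant $H_iH_{-i}-H_0^2+\mu^2$ equals $C(u+v)+H_0$ times a function common to all rows. Since $H_0$ takes two values, this function is zero. The equations (3.3) with $s\ne0$ are read off directly. For $i,j,i+j\ne0$ we obtain
$$H_iH_{-i}=H_0^2-\mu^2,\qquad H_iH_j=\big(H_0+K_L(i,j)\big)H_{i+j}, \tag{4.3}$$
with constants $K_L(i,j)$ common to all rows. The coefficients in (3.3) are
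$$B_{0s}=0,\quad B_{i0}=-C(u)-C(v),\quad B_{ii}=C(v)-C(u),\quad B_{i,i+j}=K_L(i,j)-C(u).$$
A row is full exactly when $H_0^2\ne\mu^2$.

We insert these coefficients in (3.1). Taking $\gamma=0$ gives
$$J_\alpha J_{-\alpha}=J_0^2-\mu^2\qquad(\alpha\ne0). \tag{4.4}$$
Taking $\gamma=\alpha+\beta$ with $\alpha\wedge\beta\ne0$ gives
$$\frac{J_\alpha J_\beta}{J_{\alpha+\beta}}=J_0+\frac1p\sum_LK_L(i,j). \tag{4.5}$$
The sum is over the $p-2$ directions that contain none of $\alpha,\beta,\alpha+\beta$, and $i,j$ are the $\xi'$-coordinates of $\alpha,\beta$.

**In some direction all full rows have the same $H_0$.** Write $K=K_L(i,j)$ and $K^-=K_L(-i,-j)$. For a full row, (4.3) gives
$$H_0(K+K^-)+KK^-+\mu^2=0.$$
Suppose that every direction has two full rows with different $H_0$. Then always $K^-=-K$ and $K^2=\mu^2$.

For $\mu=1$, multiply (4.5) by the same equation for $(-\alpha,-\beta)$ and use (4.4). We get $\big(\frac1p\sum_L K_L\big)^2=1$. This is impossible for a sum of $p-2$ signs.

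For $\mu=0$, (4.5) gives $J_{\beta+\xi}/J_\beta=J_\xi/J_0$ for all $\beta\notin L$. Then only one row is full, which contradicts the supposition.

**In that direction only one row is full.** Let $S$ be the set of full rows. We have $|S|<p$, since $H_0^\ell$ is not constant. By (4.3), two full rows differ by a factor $\omega^{ni}$. So we can write $H^\ell_{\pm1}=\omega^{\pm n_\ell}H_{\pm1}$ for $\ell\in S$, and then
$$p^2J_{\xi'+m\xi}\,J_{-\xi'-m\xi}=H_1H_{-1}\sum_{\ell,\ell'\in S}\omega^{(\ell-\ell')m+n_\ell-n_{\ell'}}.$$
By (4.4) this is independent of $m$. Hence, for each $d\ne0$, the sum of $\omega^{n_\ell-n_{\ell'}}$ over the pairs in $S$ with $\ell-\ell'=d$ vanishes. A non-empty sum of fewer than $p$ $p$-th roots of unity cannot vanish. So there are no such pairs, and $|S|=1$.

For $\mu=0$ the other rows have $H_0=0$, and we have obtained (R).

For $\mu=1$, label the rows so that the full one is $\ell=0$, with $H_0^0=h$ and $h^2\ne1$. The other rows have $H^\ell_0=\epsilon_\ell=\pm1$. By (4.4), for $d\ne0$,
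$$\sum_\ell H_0^\ell H_0^{\ell+d}=p\sum_m\omega^{dm}J_{m\xi}J_{-m\xi}=p .$$
Thus $h(\epsilon_d+\epsilon_{-d})$ is $p$ minus a sum of $p-2$ signs, and so is at least $2$. This forces $h$ to be real and every $\epsilon_d$ to be the sign of $h$. The same equation then gives $2|h|=2$, a contradiction.

This proves that the list in Theorem 1 is complete.

### 4.4 The three families are solutions

Regularity is clear, since all weights have residue $1$ at $u=0$.

The weights (E) have distinct multipliers, so they are linearly independent and (E) is non-degenerate. For (T) and (R), let $L$ be the direction along which $a$ is constant. The single full row gives $W_\alpha\ne0$ for $\alpha\notin L$. For $\alpha\in L$ in (T), $W_\alpha\neq0$ because the functions $\psi^\ell_0$ have distinct multipliers. For $\alpha\in L$ in (R), $W_\alpha\neq0$ because $H_0\ne0$.

For a difference $y=z-z'$ with coordinates $(a,b)$, let $F_y(u)$ be
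$$e^{2\pi\mathrm iau/p}\phi\big(u,(b+a\tau)/p\big),\qquad \frac{e^{(1-2a/p)u}}{\sinh u},\qquad\frac1u$$
in the three cases. Then
$$w_z(u)w_{z'}(v)=F_{z-z'}(u)\,w_{z'}(u+v)+F_{z'-z}(v)\,w_z(u+v). \tag{4.6}$$
For (E) this holds for all $z\ne z'$, by Fay's identity
$$\phi(u,x)\phi(v,x')=\phi(u,x-x')\phi(u+v,x')+\phi(v,x'-x)\phi(u+v,x).$$
For (T) it holds for $z-z'\notin L$, by
$$e^u\sinh v+e^{-v}\sinh u=\sinh(u+v),\qquad \coth u-\coth(u+v)=\frac{\sinh v}{\sinh u\,\sinh(u+v)}.$$
For (R) it is immediate when $z-z'\notin L$.

By (2.4), Eq. (4.6) gives $A(\gamma,x)=(c+c'\omega^{\gamma\wedge x})W_\gamma(u+v)$, with $c,c'$ independent of $\gamma$. So (2.3) holds for these $x$.

It remains to check (3.3) in the direction $L$ for (T) and (R). For $s=0$ it follows from (4.2). For $s\ne0$ only the full row contributes, and the equation just defines $B_{is}$. This completes the proof of Theorem 1. ∎

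## 5 The difference property and the spin chain

### 5.1 Two spectral parameters

The chiral Potts weights depend on two rapidities separately. We show that this cannot happen here.

**Theorem 4.** *Let $R(\lambda,\lambda')$ be a non-degenerate matrix of the form (2.1), holomorphic near a point of the diagonal, with $R(\lambda,\lambda)=P$. Suppose that*
$$R_{12}(\lambda_1,\lambda_2)R_{13}(\lambda_1,\lambda_3)R_{23}(\lambda_2,\lambda_3)=R_{23}(\lambda_2,\lambda_3)R_{13}(\lambda_1,\lambda_3)R_{12}(\lambda_1,\lambda_2).$$
*Then, up to normalization, $R(\lambda,\lambda')=R_0\big(t(\lambda)-t(\lambda')\big)$, where $t$ is holomorphic and $R_0$ is one of the solutions in Theorem 1.*

*Proof.* Eq. (2.3) holds with $u$, $v$, $u+v$ replaced by the pairs $(12)$, $(23)$, $(13)$. Normalize $W_0=1$ and put $J_\alpha(\lambda)=\partial_1W_\alpha(\lambda,\lambda)$. We take $\gamma=0$, $x=\beta$ in (2.3) and differentiate in $\lambda_1$ at $\lambda_1=\lambda_2$. This gives
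$$\partial_1W_\beta=\sum_\alpha\omega^{\alpha\wedge\beta}J_\alpha(\lambda_1)\big(W_{\beta-\alpha}-W_\beta W_{-\alpha}\big). \tag{5.1}$$
If $J$ were supported on one direction, uniqueness for (5.1) would confine $W$ to that direction. So the support of $J$ contains two independent vectors.

Let $\beta\wedge\gamma\ne0$ and $x=\beta-\gamma$. Eq. (2.3) for $(\gamma,x)$ and for $(\beta,-x)$ gives
$$W_\beta(13)D(\gamma)=W_\gamma(13)D(\beta),$$
where
$$D(\gamma)=\sum_\alpha\omega^{(\alpha-\gamma/2)\wedge x}\big[W_\alpha(12)W_{\gamma-\alpha}(23)-W_{\gamma-\alpha}(12)W_\alpha(23)\big].$$
Put $(\lambda_1,\lambda_2,\lambda_3)=(\lambda+\epsilon,\lambda,\lambda-\epsilon)$. Then
$$W_\alpha(12)-W_\alpha(23)=\epsilon^2J_\alpha'+O(\epsilon^3),\qquad W_\beta(13)=2\epsilon J_\beta+O(\epsilon^2).$$
Only the terms $\alpha=0,\gamma$ contribute to $D(\gamma)$ at order $\epsilon^2$, so
$$D(\gamma)=(\omega^{\gamma\wedge x/2}-\omega^{-\gamma\wedge x/2})\,\epsilon^2J'_\gamma+O(\epsilon^3).$$
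Since $\gamma\wedge x=\beta\wedge x\ne0$, we obtain $J_\beta J'_\gamma=J_\gamma J'_\beta$.

Every vector in the support of $J$ is independent of one of the two chosen vectors. Hence $J(\lambda)=t'(\lambda)J^0$ with a constant $J^0$ and a non-constant $t$. In the variable $t$, Eq. (5.1) is autonomous, so $W$ is a function of $t(\lambda)-t(\lambda')$. This function satisfies (2.2), and Theorem 1 applies. ∎

### 5.2 The $p$-state XYZ chain

The $p$-state analogue of the XYZ chain has the Hamiltonian density
$$h=\sum_{\alpha\ne0}J_\alpha\,T_\alpha\otimes T_{-\alpha}.$$
Reshetikhin's condition asks that $[h_{12}+h_{23},[h_{12},h_{23}]]=Y_{23}-Y_{12}$ for some two-site operator $Y$. It is necessary for $h$ to equal $\check R'(0)$ with a regular solution of (2.2). The main theorem of [14] shows that it is also sufficient when $h$ is Hermitian.

**Corollary 5.** *Let $h$ be Hermitian, with all $J_\alpha\ne0$. Then $h$ satisfies Reshetikhin's condition if and only if, up to a constant factor and an additive scalar, it is the derivative at $u=0$ of $u\check R(u)$ for one of (E), (T), (R).*

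*Proof.* Suppose that the condition holds, and take $R$ from [14]. If two regular solutions first differ at order $u^n$ with $n\ge2$, by a term $u^n\Delta$ in $\check R$, then (2.2) gives
$$\big((u+v)^n-u^n-v^n\big)(\Delta_{12}-\Delta_{23})=0.$$
So $\Delta$ is a scalar. By induction, $h$ determines $R$ up to a scalar function.

The conjugate of $R$ by $T_y\otimes T_y$ has the same $h$ and the same trace, so it equals $R$. Thus $R$ has the form (2.1). It is non-degenerate because $W_\alpha'(0)=J_\alpha\ne0$ for $\alpha\neq0$. Theorem 1 now applies. The converse follows from the necessity of the condition. ∎

## 6 Summary and discussion

We have proved the converse of the correspondence between the Heisenberg symmetry and the elliptic function proposed in [1], for vertex models with an odd prime number of states. A regular non-degenerate solution with this symmetry has the difference property. Its weights are Belavin's theta function weights or belong to one of two explicit degenerate families.

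The mechanism is as follows. Along a direction of $Z_p\times Z_p$, the Yang–Baxter equation becomes a closed chain of Darboux transformations, and this chain produces the Lamé operator. Comparing two directions then produces the Heisenberg action on the periods.

The hypotheses cannot simply be dropped. If $h$ is supported on one direction, then $\check R=e^{uh}$ is a degenerate solution with arbitrary couplings. If the number of states is a product of two coprime integers, the tensor product of two Belavin models on unrelated elliptic curves is a further solution. We have not classified the degenerate solutions or the solutions with a composite number of states.
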